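\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape\filcenter}{\thesection.}{12pt}{}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
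\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tel}{tel}

\begin{document}

\begin{center}
{\Large On the stable topology of the moduli of semistable sheaves\\ in arbitrary dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{\normalfont\textsc{Abstract.}}
{\footnotesize Let $X$ be a smooth complex projective variety of dimension at least two, and let $\gamma$ be a Chern character in the interior of the cone spanned by the slope-semistable sheaves of its slope. We show that, as the rank tends to infinity along the ray of $\gamma$, the moduli stacks of semistable sheaves converge to the semi-topological $K$-theory of $X$, and that the same is true for semistable vector bundles. This determines the Betti numbers of the limit in every dimension. On $\PP^n$ the limit is $BU^{n+1}$.}

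\section{Introduction}

Let $X$ be a smooth connected complex projective variety of dimension $n\geq 2$, polarized by an ample divisor $H$. For $\gamma\in H^{\mathrm{ev}}(X,\Q)$, we write $\M(\gamma)$ for the moduli stack of slope-semistable sheaves with Chern character $\gamma$. The word \emph{sheaf} may be read either as ``torsion-free coherent sheaf'' or as ``vector bundle''; our results hold under both readings. The Chern characters of the semistable sheaves of a given slope span a convex cone, and we call $\gamma$ \emph{interior} if it lies in the interior of this cone (Definition \ref{definterior}). On a surface, this only asks that the discriminant of $\gamma$ exceed the infimum of the discriminants of the semistable sheaves with the same $c_1/r$.

Taking the direct sum with a semistable sheaf $W$ gives a sequence of maps
\[ \M(\ch W)\longrightarrow \M(2\ch W)\longrightarrow \M(3\ch W)\longrightarrow\cdots . \]
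We denote its homotopy colimit by $\M_\infty(W)$, and we call the Betti numbers of a component of this space the \emph{stable Betti numbers}. In this paper we determine the homotopy type of $\M_\infty(W)$ in terms of the semi-topological $K$-theory space $\KK(X)$ of Friedlander and Walker \cite{fw01}.

\medskip
\noindent\textbf{Theorem} (Theorems \ref{thmray} and \ref{thmbetti})\textbf{.} \textit{Let $\gamma$ be interior. There is a semistable sheaf $W$, with Chern character a positive multiple of $\gamma$, such that $\M_\infty(W)$ is homotopy equivalent to the union of the components of $\KK(X)$ with zero Chern character.}

\textit{If $X$ is a surface, a toric variety, a flag variety, or a rational threefold or fourfold, then each component of $\M_\infty(W)$ is homotopy equivalent to a component of the space of continuous maps $X\to BU$, and the stable Betti numbers have the generating function}
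\begin{equation}\label{series}
\sum_{i\geq 0}\beta_i t^i=\prod_{m=1}^{\infty}\frac{(1+t^{2m-1})^{b_{\mathrm{odd}}(X)}}{(1-t^{2m})^{b_{\mathrm{ev}}(X)}} .
\end{equation}

Here $b_{\mathrm{ev}}$ and $b_{\mathrm{odd}}$ are the sums of the even and of the odd Betti numbers. For every $X$, the limit is independent of $\gamma$ and of $H$.

The model for such statements is the work of Atiyah and Bott \cite{ab} on curves of genus at least two. There the stack of all bundles of rank $r$ has the homotopy type of $\Map(X,BU(r))$, and the codimension of the unstable locus grows with $r$. In real dimension four, Atiyah and Jones \cite{aj} conjectured that instantons of large charge carry the low degree topology of the space of all connections. Taubes \cite{tau} proved this in the direct limit over the charge. The conjecture itself was proved for $S^4$ by Boyer, Hurtubise, Mann and Milgram \cite{bhmm}, and for ruled surfaces by Hurtubise and Milgram \cite{hm}. Limits over the rank were studied by Bryan and Sanders \cite{bs} for instantons on $S^4$ and $\overline{\CC\PP}{}^2$, and by Ramras \cite{ram08} for flat connections on Riemann surfaces.

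For sheaves of fixed rank on a surface, Coskun and Woolf \cite{cw} conjectured that the Betti numbers of the moduli spaces tend, as the discriminant grows, to the values that G\"ottsche's formula \cite{got} gives in rank one. They proved this for rational surfaces with $K_X\cdot H<0$ when semistability and stability coincide, and Mandal \cite{man} made the result effective on $\PP^2$. On a surface, \eqref{series} is the series of Coskun and Woolf divided by the factor $1-t^2$ coming from scalar automorphisms. Thus their numbers also govern the large rank limit, on every surface and for every discriminant above the existence threshold.

In dimension at least three the individual moduli spaces are much harder to describe. Already for rank two bundles on $\PP^3$, Ein \cite{ein} showed that the number of irreducible components is unbounded. Without a stability condition, the homotopy type is known: Blanc \cite{bla} identified the stack of all perfect complexes with semi-topological $K$-theory, and Gross \cite{gro} used this to compute its homology. To our knowledge, no corresponding result was known for semistable sheaves. Since polystable bundles correspond to Hermitian Yang--Mills connections \cite{uy}, our theorem is an algebro-geometric, large rank counterpart of the theorem of Taubes which holds in all dimensions. It also shows that the Atiyah--Jones prediction is correct in this limit precisely when the semi-topological and topological $K$-groups of $X$ agree in positive degrees.

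Like the theorem of Taubes, ours concerns a direct limit. For the varieties listed above we show that the stable rational homology in degree $i$ is attained after a number of steps linear in $i$, and that every other class eventually dies. We do not prove that the Betti numbers of the individual stacks become constant. For a general $X$ they do not (Proposition \ref{quintic}).

The proof has two geometric steps. We first show that any family of sheaves, however unstable, deforms to a family of stable sheaves once a suitable stable bundle is added. The deformation is a one-parameter family of monads in the sense of Horrocks. It rests on the stability of general cokernels, a classical theme (see \cite{chs} for instance) for which we need a codimension estimate. The added bundle depends on the family, and the second step shows that copies of a single bundle can replace all of them. The homotopy theory that we use is not new, and it is credited in section \ref{sec2}.

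\paragraph{Organization of the paper.} Section \ref{sec2} fixes notation and recalls what we need about group completion and semi-topological $K$-theory. In section \ref{sec3} we estimate the codimension of the maps whose cokernel is not stable. In section \ref{sec4} we deform an arbitrary family to a stable one. In section \ref{sec5} we construct the single stabilizing bundle and identify the limit. In section \ref{sec6} we compute the stable Betti numbers and discuss examples.

\section{Preliminaries}\label{sec2}

We fix one of the two meanings of the word sheaf. Schemes are of finite type over $\CC$. A \emph{family of sheaves} over $S$ is an $S$-flat coherent module on $X\times S$ whose fibers are sheaves in the chosen sense. We put
\[ \deg F=\frac{c_1(F)\cdot H^{n-1}}{H^n},\qquad \mu(F)=\frac{\deg F}{\rk F}. \]
Stability and semistability always refer to this slope. Both are open conditions in families \cite{mar}, and each stack $\M(\gamma)$ is of finite type \cite{hl}.

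Fix $\mu\in\Q$. We work with three stacks
\[ \M\subset\Cc_\mu\subset\Cc . \]
Here $\Cc$ parameterizes all sheaves, $\Cc_\mu$ those with $\deg F=\mu\rk F$, and $\M$ the semistable sheaves in $\Cc_\mu$. The zero sheaf belongs to all three, and all three are closed under direct sums.

\begin{defn}\label{definterior}
Let $\Lambda_\mu$ be the hyperplane $\deg=\mu\rk$ in the $\Q$-span of the Chern characters of the vector bundles on $X$. Let $\sigma_\mu\subset\Lambda_\mu$ be the convex cone of non-negative rational multiples of Chern characters of sheaves in $\M$. A class of slope $\mu$ is \emph{interior} if it lies in the interior of $\sigma_\mu$ in $\Lambda_\mu$.
\end{defn}

The \emph{realization} of a stack $\mathcal Y$, or more generally of a presheaf of spaces on affine schemes, is the homotopy colimit of the spaces $S(\CC)$ over all maps $S\to\mathcal Y$ with $S$ affine. Realization preserves finite products and homotopy colimits. It sends a scheme to its space of complex points and a quotient stack to the Borel construction \cite{sim,di,bla}. In particular, a morphism $\mathcal Y\times\A^1\to\mathcal Y'$ gives a homotopy. Topological terms applied to a stack refer to its realization. For a finite CW complex $Z$, we write $[Z,\mathcal Y]$ for the set of free homotopy classes of maps.

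\begin{lem}\label{approx}
Let $Z$ be a finite CW complex.
\begin{enumerate}
\item[(a)] Every element of $[Z,\Cc_\mu]$ is represented by a map $Z\to S(\CC)$, for some family of sheaves over an affine scheme $S$.
\item[(b)] Let $f_0,f_1\in[Z,\M]$ have the same image in $[Z,\Cc_\mu]$. Then there is a family of sheaves in $\Cc_\mu$ over an affine scheme $S$, with semistable locus $S^{ss}$, such that $f_0$ and $f_1$ are represented by maps $Z\to S^{ss}(\CC)$ which are homotopic in $S(\CC)$.
\end{enumerate}
\end{lem}

\begin{proof}
The stack $\Cc_\mu$ is the filtered union of its quasi-compact open substacks. Since $Z$ is finite, we may replace the pair $(\Cc_\mu,\M)$ by $(\mathcal U,\mathcal U\cap\M)$ for one such substack $\mathcal U$. Treating its finitely many Hilbert polynomials separately, we may write $\mathcal U=[Q/GL_m]$ with $Q$ open in a Quot scheme. Let $F$ be the variety of $m\times m'$ matrices of rank $m$, whose connectivity tends to infinity with $m'$. The quotient $(Q\times F)/GL_m$ is quasi-projective, so by Jouanolou's trick there is an affine space bundle $S$ over it which is an affine scheme. The maps $S(\CC)\to\mathcal U$ and $S^{ss}(\CC)\to\mathcal U\cap\M$ both have homotopy fiber $F(\CC)$. For $m'\gg0$ they therefore induce bijections on $[Z,-]$, and both assertions follow.
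\end{proof}

Direct sum makes $\M$ and $\Cc$ into $E_\infty$-monoids. For such a monoid $P$, we write $P^{\gp}=\Omega BP$ for the group completion. For $x\in P$, we write $\tel_xP$ for the homotopy colimit of $P\to P\to\cdots$, where each map adds $x$.

\begin{defn}
We say that $x\in P$ is \emph{cofinal} if for every $y\in\pi_0P$ there are $z\in\pi_0P$ and $k\geq1$ such that $y+z=kx$ in $\pi_0P$.
\end{defn}

\begin{propn}[\cite{behksy}, \S5; compare \cite{ram07}]\label{telescope}
Let $P$ be $\M$ or $\Cc$, and let the sheaf $W$ be cofinal in $P$. Then the natural map $\tel_WP\to P^{\gp}$ is a homotopy equivalence.
\end{propn}

The cited result states that for any $E_\infty$-monoid $P$, the telescope $\tel_xP$ is the localization $P[x^{-1}]$ as soon as the cyclic permutation of $x+x+x$ defines a null-homotopic loop. In our case this loop factors through the simply connected space $BGL_3(\CC)$, because $GL_3$ acts on $W^{\oplus3}$. If $x$ is cofinal, then $P[x^{-1}]=P^{\gp}$.

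The \emph{semi-topological $K$-theory space} $\KK(X)$ is the realization of the presheaf which sends $S$ to the algebraic $K$-theory space $K(X\times S)$. This is the definition of Blanc \cite{bla}, and it agrees with that of Friedlander and Walker by \cite[Theorem 2.3]{ah}. The homotopy groups of $\KK(X)$ are denoted $K_i^{\mathrm{sst}}(X)$. We write $\KK(X)_\mu$ for the union of the components with $\deg=\mu\rk$. The following statement is essentially contained in \cite{fw01} and \cite{bla}, and we recall the argument.

\begin{propn}\label{allsheaves}
The natural map $\Cc^{\gp}\to\KK(X)$ is a homotopy equivalence.
\end{propn}

\begin{proof}
For affine $S$, the families of sheaves over $S$ form an exact category which is closed under kernels of surjections. Since $X$ is smooth, each family has a finite resolution by vector bundles. By the resolution theorem \cite{qui}, the $K$-theory of this category is $K(X\times S)$. Hence $B\KK(X)$ is the realization of Waldhausen's simplicial stack $\mathcal S_\bullet$, where $\mathcal S_m$ parameterizes filtrations of length $m$ with graded pieces in $\Cc$. The direct sum maps $\Cc^m\to\mathcal S_m$ form a map from the bar construction of $\Cc$ to $\mathcal S_\bullet$. Each of them is a homotopy equivalence, because the Rees construction deforms a filtered family to its associated graded over $\A^1$. Therefore $B\Cc\simeq B\KK(X)$, and we take loop spaces.
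\end{proof}

The next theorem collects known computations. We use it only in section \ref{sec6}.

\begin{thm}\label{known}
The groups $K_i^{\mathrm{sst}}(X)$ have the following properties.
\begin{enumerate}
\item[(a)] \textup{(\cite{fw03})} The Chern character identifies $K_i^{\mathrm{sst}}(X)\otimes\Q$ with the sum of the morphic cohomology groups $\bigoplus_s \mathrm L^s\mathrm H^{2s-i}(X)\otimes\Q$. For $i=0$ this is the group of rational cycles modulo algebraic equivalence.
\item[(b)] \textup{(\cite{fhw}; see also \cite{gro})} If $X$ is a surface, a toric variety, a flag variety, or a rational threefold or fourfold, then $K_i^{\mathrm{sst}}(X)\to K^{-i}_{\mathrm{top}}(X)$ is an isomorphism for all $i\geq1$.
\item[(c)] \textup{(\cite{fw01}, together with the Quillen--Lichtenbaum conjecture, which follows from \cite{voe})} For any $X$, this map is an isomorphism with finite coefficients when $i\geq n-1$.
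\end{enumerate}
\end{thm}

We end this section with a normalization. Our theorems are unaffected if we replace $H$ by a multiple, or if we tensor all sheaves with a line bundle. We may therefore assume that $H$ is very ample, that the smooth curves cut out by $n-1$ members of $|H|$ have genus $g\geq2$, and that
\[ \mu>g . \]
Write $\mu=p/q$ with $p,q$ positive integers, and put $L=\Oc_X(pH)$. We define the \emph{defect}
\[ \delta(F)=\frac{\deg F}{\mu}-\rk F . \]
It is additive in exact sequences and vanishes exactly on $\Cc_\mu$. Moreover,
\[ \delta(\Oc)=-1,\qquad \delta(F\otimes L^j)=\delta(F)+jq\rk F . \]
We call a vector bundle \emph{negative} if its defect is an integer and it is a subbundle of a trivial bundle. The zero bundle is allowed.

Choose $n+1$ sections of $L$ without common zeros. They define a vector bundle $R=\Oc^{n+1}/L^{-1}$ and, for each $j$, an exact sequence
\begin{equation}\label{euler}
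0\longrightarrow L^{-j-1}\longrightarrow (L^{-j})^{\oplus(n+1)}\longrightarrow R\otimes L^{-j}\longrightarrow0 .
\end{equation}
The Koszul complex of these sections exhibits $R\otimes L^{-1}$ as a subbundle of $\bigwedge^2\Oc^{n+1}$. Hence all three terms of \eqref{euler} are negative when $j\geq1$.

\section{Estimating the codimension of the non-stable cokernels}\label{sec3}

This section provides our supply of stable sheaves. We show that a map out of a sufficiently negative bundle has stable cokernel away from a set of arbitrarily large codimension. The proof proceeds by restriction to a curve.

\begin{defn}
Let $A$ be a vector bundle and $K$ a sheaf. A map $\alpha:A\to K\oplus\Oc^e$ is \emph{good} if its component $A\to\Oc^e$ is injective at every point of $X$ and the cokernel of $\alpha$ is stable.
\end{defn}

Under the first condition, the cokernel is an extension of the vector bundle $\Oc^e/A$ by $K$. It is therefore a sheaf in the chosen sense, it is locally free wherever $K$ is, and it is flat in families. It follows that being good is an open condition in families.

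\begin{propn}\label{codim}
Let $\K$ be a family of sheaves over a scheme $S$, with a map $\K\to\Oc^b$ whose restriction to each $X\times\{s\}$ is injective. Let $A_0$ be a nonzero vector bundle. Assume that $\delta(A_0)$ and $\delta(\K_s)$ are integers, the latter independent of $s$. Put
\[ A=A_0\otimes L^{-j},\qquad e=\delta(\K_s)-\delta(A). \]
Given $k$, for all sufficiently large $j$ and all $s\in S(\CC)$, the maps which are not good have codimension greater than $k$ in $\Hom(A,\K_s\oplus\Oc^e)$. The cokernel of a good map has slope $\mu$.
\end{propn}

\begin{proof}
The last assertion holds because the cokernel has defect zero. Put $a=\rk A_0$ and $K=\K_s\oplus\Oc^e$, and let $r=\rk K-a$. We write $O(1)$ for any quantity that is bounded independently of $j$ and $s$. Then
\[ e=jqa+O(1),\qquad r=e+O(1). \]

For $j\gg0$ the bundle $A^\vee$ is globally generated. The maps $A\to\Oc^e$ which fail to be injective at a given point then have codimension $e-a+1$. Hence those which fail at some point have codimension at least
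\begin{equation}\label{bound1}
e-a+1-n .
\end{equation}

Given $s$, a general curve $Y$ cut out by $n-1$ members of $|H|$ is smooth and connected, the sheaf $\K_s$ is locally free along $Y$, and $\K_s|_Y\to\Oc_Y^b$ is injective. For fixed $Y$ these conditions are open in $s$. After covering $S$ by finitely many open sets, we may assume that one curve $Y$ serves for all $s$. By Serre vanishing for the families $\K\otimes I_Y$ and $I_Y$, the restriction map
\[ \Hom(A,K)\longrightarrow\Hom(A|_Y,K|_Y) \]
is surjective for $j\gg0$ and all $s$. Taking preimages under it preserves codimension.

Suppose that a sheaf $G$ is locally free along $Y$ and that $G|_Y$ is stable. Then $G$ is stable. Indeed, the restriction of $G$ to a general curve of the same kind is stable as well, and a given saturated subsheaf of $G$ restricts to a subbundle on a general curve. It thus suffices to estimate the codimension of the subbundle inclusions $\alpha:A|_Y\to K|_Y$ whose cokernel $Q$ is not stable. For the rest of the proof we work on $Y$ and omit the restriction signs. We distinguish two cases.

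Suppose first that $\Ext^1(K,Q)\neq0$. By Serre duality there is a nonzero map $Q\to K\otimes\omega_Y$. Since $K$ embeds in a trivial bundle, there is a nonzero map $Q\to\omega_Y$. So $\phi\alpha=0$ for some nonzero $\phi:K\to\omega_Y$. The possible maps $\phi$ lie in a vector space of dimension
\[ \dim\Hom(K,\omega_Y)=eg+O(1). \]
Choose $\ell\geq0$ such that $\K_s\otimes L^\ell$ is globally generated on $Y$ for all $s$. Given $\phi\neq0$, there is then a map $u:L^{-\ell}\to K$ with $\phi u\neq0$. As $\phi u$ is injective, so is the composition
\[ \Hom(A,L^{-\ell})\xrightarrow{\ u\ }\Hom(A,K)\xrightarrow{\ \phi\ }\Hom(A,\omega_Y). \]
The degree of $L$ on $Y$ is $pH^n=q\mu H^n$. Hence the number of independent linear conditions imposed on $\alpha$ by the equation $\phi\alpha=0$ is at least
\[ \chi(A,L^{-\ell})=jqa\,\mu H^n+O(1)=e\mu H^n+O(1). \]
The maps $\alpha$ in the first case therefore have codimension at least
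\begin{equation}\label{bound2}
e(\mu H^n-g)+O(1).
\end{equation}

Suppose next that $\Ext^1(K,Q)=0$. By Lemma \ref{curve} below, these maps have codimension at least
\begin{equation}\label{bound3}
(r-1)(g-1)-\dim\Ext^1(A_0,A_0).
\end{equation}
Since $\mu>g\geq2$, the three bounds \eqref{bound1}, \eqref{bound2} and \eqref{bound3} tend to infinity with $j$, uniformly in $s$.
\end{proof}

It remains to carry out the count on the curve.

\begin{lem}\label{curve}
Let $A$ and $K$ be vector bundles on a smooth projective curve of genus $g\geq2$, with $r=\rk K-\rk A\geq1$. Consider the subbundle inclusions $A\to K$ whose cokernel $Q$ is not stable and satisfies $\Ext^1(K,Q)=0$. Their codimension in $\Hom(A,K)$ is at least $(r-1)(g-1)-\dim\Ext^1(A,A)$.
\end{lem}

\begin{proof}
A non-stable bundle $Q$ is an extension $0\to Q_1\to Q\to Q_2\to0$ of nonzero bundles, where the slope of $Q_1$ is at least that of $Q_2$. For fixed ranks and degrees, the stack of such extensions maps representably to the stack of bundles and has dimension $-\chi(Q,Q)+\chi(Q_1,Q_2)$. By Riemann--Roch, $\chi(Q_1,Q_2)\leq-(r-1)(g-1)$. So the stack of non-stable bundles has dimension at most $-\chi(Q,Q)-(r-1)(g-1)$.

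Over the locus $\Ext^1(K,Q)=0$, the surjections $K\to Q$ form an open subset of a vector bundle of rank $\chi(K,Q)$. Hence the corresponding points of the Quot scheme of $K$ form a set of dimension at most
\[ \chi(K,Q)-\chi(Q,Q)-(r-1)(g-1)=\chi(A,Q)-(r-1)(g-1). \]
The inclusions $A\to K$ with a given image form one orbit of $\operatorname{Aut}(A)$, of dimension $\dim\Hom(A,A)$. Finally, $\dim\Hom(A,K)\geq\chi(A,Q)+\chi(A,A)$. Subtracting gives the result.
\end{proof}

\section{Deforming a family of sheaves to a family of stable sheaves}\label{sec4}

We now show that any family in $\Cc_\mu$ can be pushed into the stable locus after one stable bundle is added to it. All members become stable as soon as the deformation parameter is nonzero. In particular, the members that start in $\M$ never leave $\M$, and this is what will let us deform homotopies as well as maps.

\begin{propn}\label{deform}
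Let $\E$ be a family of sheaves in $\Cc_\mu$ over an affine scheme $S$. There is a negative bundle $N$ with the following property. For every sufficiently large $j$, there exist a good map $L^{-j}\to N\oplus\Oc^e$, with cokernel $V$ of slope $\mu$, and a family $\G$ of sheaves in $\Cc_\mu$ over $S\times\A^1$, such that
\begin{enumerate}
\item[(a)] the restriction of $\G$ to $S\times\{0\}$ is $\E\oplus V$;
\item[(b)] the sheaf $\G_{s,t}$ is stable for all $s\in S(\CC)$ and all $t\neq0$.
\end{enumerate}
\end{propn}

\begin{proof}
Choose $m\geq1$ such that $\E^\vee\otimes L^m$ is globally generated on $X\times S$. A set of generators gives a map $\iota:\E\to(L^m)^{\oplus c}$, which is a subbundle inclusion wherever $\E$ is locally free. This locus is dense in each $X\times\{s\}$ and $\E_s$ is torsion-free, so each $\iota_s$ is injective. Choose a surjection $\beta:\Oc^b\to(L^m)^{\oplus c}$ on $X$. Its kernel $N$ is a negative bundle.

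Let $t$ be the coordinate on $\A^1$. On $X\times S\times\A^1$ we define
\[ \widetilde\K=\ker\big(\E\oplus\Oc^b\longrightarrow(L^m)^{\oplus c},\quad (x,y)\longmapsto t\iota(x)-\beta(y)\big). \]
Since $\beta$ is surjective, $\widetilde\K$ is an extension of $\E$ by $N$. It is thus a family of sheaves of defect $\delta(N)$, and its formation commutes with base change. At $t=0$ it is $\E\oplus N$. Let $\K$ be its restriction to $t=1$. For every $t\neq0$, the map
\begin{equation}\label{rescale}
(x,y)\longmapsto(tx,y)
\end{equation}
is an isomorphism $\widetilde\K_t\to\K$ which is the identity on $N$. The projection $\K_s\to\Oc^b$ is injective because $\iota_s$ is.

We apply Proposition \ref{codim}, with $A_0=\Oc$ and $k=\dim S+1$, both to $\K$ and to $N$. Take $j\gg0$, and put $A=L^{-j}$ and $e=\delta(N)-\delta(A)$. Choose a good map
\[ \alpha_0=(y_0,z_0):A\longrightarrow N\oplus\Oc^e \]
and let $V$ be its cokernel. We also regard $\alpha_0$ as a map to $\K\oplus\Oc^e$. Since $S$ is affine and $j\gg0$, there is a finite-dimensional subspace
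\[ \Gamma\subset\Hom_{X\times S}(A,\K\oplus\Oc^e) \]
which surjects onto $\Hom(A,\K_s\oplus\Oc^e)$ for every $s$. Consider the closed set
\[ B=\{(s,t,\alpha)\in S\times\Gm\times\Gamma\ :\ \alpha_0+t^2\alpha_s\text{ is not good}\}. \]
For fixed $(s,t)$, the map $\alpha\mapsto\alpha_0+t^2\alpha_s$ is affine linear and surjective. So the fibers of $B$ over $S\times\Gm$ have codimension greater than $\dim S+1$ in $\Gamma$, and $\dim B<\dim\Gamma$. Choose $\alpha\in\Gamma$ outside the image of $B$.

Write $\alpha=(x,y,z)$ for the components in $\E\oplus\Oc^b\oplus\Oc^e$, so that $\iota x=\beta y$. We define
\[ \widetilde\alpha=(tx,\ y_0+t^2y,\ z_0+t^2z). \]
This map takes values in $\widetilde\K\oplus\Oc^e$, since
\[ t\iota(tx)-\beta(y_0+t^2y)=t^2(\iota x-\beta y)=0 . \]
For $t\neq0$, the isomorphism \eqref{rescale} carries $\widetilde\alpha$ to $\alpha_0+t^2\alpha$, which is good at every $s$. For $t=0$, it is the map $(0,\alpha_0)$ into $\E\oplus(N\oplus\Oc^e)$. In particular, the last component of $\widetilde\alpha$ is injective at every point of $X\times S\times\A^1$. The cokernel $\G$ of $\widetilde\alpha$ is therefore a family of sheaves, and it satisfies (a) and (b).
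\end{proof}

\section{Stabilizing with a single bundle}\label{sec5}

The bundles $V$ of Proposition \ref{deform} become more complicated as the family $\E$ grows. In this section we construct one stable bundle $W$ such that, up to deformation through semistable sheaves, every $V$ is a direct summand of some $W^{\oplus k}$. We then identify the group completion of $\M$.

We compute in the commutative monoid $\pi_0\M$. Let $A$ and $N$ be vector bundles such that $e=\delta(N)-\delta(A)$ is a non-negative integer. We call the pair $(A,N)$ \emph{admissible} if some subbundle inclusion $A\to N\oplus\Oc^e$ has semistable cokernel. Such inclusions form a Zariski open subset of a vector space, so their cokernels lie in a single component
\[ \langle A,N\rangle\in\pi_0\M . \]
By Proposition \ref{codim}, if $N$ is negative and $A_0\neq0$ has integral defect, then $(A_0\otimes L^{-j},N)$ is admissible for $j\gg0$.

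\begin{lem}\label{rules}
Admissible pairs obey the following rules.
\begin{enumerate}
\item[(a)] If $(A_1,N_1)$ and $(A_2,N_2)$ are admissible, then so is $(A_1\oplus A_2,N_1\oplus N_2)$, and its class is $\langle A_1,N_1\rangle+\langle A_2,N_2\rangle$.
\item[(b)] Let $A'$ and $N'$ be the graded bundles associated to filtrations of $A$ and $N$ by subbundles. If $(A',N')$ is admissible and $\Ext^1(A',N'\oplus\Oc)=0$, then $(A,N)$ is admissible and $\langle A,N\rangle=\langle A',N'\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take the direct sum of the two inclusions. For (b), the Rees construction gives a family of pairs over $\A^1$ which is $(A',N')$ at the origin and $(A,N)$ elsewhere. By the vanishing of $\Ext^1$ and base change, a map $A'\to N'\oplus\Oc^e$ extends over a neighborhood of the origin. Being a subbundle inclusion with semistable cokernel is an open condition.
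\end{proof}

Fix $j_0>n$ so large that for all $j\geq j_0$ we have $H^1(L^j)=H^1(R^\vee\otimes L^j)=0$, and good maps exist for the four pairs
\[ (L^{-j},0),\qquad (R\otimes L^{-j},0),\qquad (L^{-j},L^{-1}),\qquad (L^{-j},L^{-1}\oplus L^{-1}). \]
We define $W$ as the cokernel of a good map in the sequence
\begin{equation}\label{defW}
0\longrightarrow L^{-j_0}\longrightarrow L^{-1}\oplus\Oc^{(j_0-1)q}\longrightarrow W\longrightarrow0 .
\end{equation}
It is a stable vector bundle of slope $\mu$. Let $w=\langle L^{-j_0},L^{-1}\rangle$ be its class, and let
\[ \Phi=\{x\in\pi_0\M\ :\ x+y=kw\text{ for some }y\in\pi_0\M\text{ and }k\geq1\}. \]
A sum lies in $\Phi$ if and only if each summand does.

\begin{propn}\label{absorb}
If $N$ is negative, $j\geq j_0$, and $(L^{-j},N)$ is admissible, then $\langle L^{-j},N\rangle\in\Phi$.
\end{propn}

\begin{proof}
We begin with $N=0$. By Lemma \ref{rules}(a),
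\[ 2w=\langle L^{-j_0},L^{-1}\oplus L^{-1}\rangle+\langle L^{-j_0},0\rangle . \]
By Lemma \ref{rules} and the sequence \eqref{euler}, for $j\geq j_0$ we have
\[ (n+1)\langle L^{-j},0\rangle=\langle L^{-j-1},0\rangle+\langle R\otimes L^{-j},0\rangle . \]
By induction, $\langle L^{-j},0\rangle\in\Phi$ for all $j\geq j_0$.

Now let $N$ be any negative bundle. If $j,j'\geq j_0$ and the pairs $(L^{-j},N)$ and $(L^{-j'},N)$ are admissible, then Lemma \ref{rules}(a) gives
\[ \langle L^{-j},N\rangle+\langle L^{-j'},0\rangle=\langle L^{-j'},N\rangle+\langle L^{-j},0\rangle . \]
So the condition $\langle L^{-j},N\rangle\in\Phi$ does not depend on $j$. When it holds, we say that $N$ is \emph{absorbed}. By the definition of $w$, the bundle $L^{-1}$ is absorbed.

Let $0\to N_1\to N\to N_2\to0$ be an exact sequence of negative bundles. For $j\gg0$, Serre vanishing and Lemma \ref{rules} give
\[ \langle L^{-j},N_1\rangle+\langle L^{-j},N_2\rangle=\langle L^{-j}\oplus L^{-j},N\rangle=\langle L^{-j},N\rangle+\langle L^{-j},0\rangle . \]
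Hence $N$ is absorbed if and only if both $N_1$ and $N_2$ are. Applying this to direct sums and to \eqref{euler}, we find by induction that $L^{-m}$ is absorbed for all $m\geq1$. Finally, any negative bundle $N$ is a quotient of $(L^{-m})^{\oplus c}$ for some $m,c\geq1$, and the kernel is again negative. Therefore $N$ is absorbed.
\end{proof}

We can now compare $\M$ with the stack of all sheaves.

\begin{thm}\label{thmmain}
The bundle $W$ of \eqref{defW} is cofinal in $\M$, and the natural maps
\[ \tel_W\M\longrightarrow\M^{\gp}\longrightarrow\KK(X)_\mu \]
are homotopy equivalences.
\end{thm}

\begin{proof}
We first show that $W$ is cofinal in $\Cc$. In $\pi_0\Cc$, the middle term of a short exact sequence is the sum of the outer terms. By \eqref{euler}, each $L^{-m}$ with $m\geq0$ is a summand of a multiple of $\Oc$ in $\pi_0\Cc$. Every sheaf is a quotient of some $(L^{-m})^{\oplus c}$ with kernel in $\Cc$, so $\Oc$ is cofinal. The class $\langle L^{-j_0},0\rangle$ lies in $\Phi$, and it is represented by a globally generated bundle of rank $j_0q>n$. Such a bundle has a nowhere vanishing section. Hence $\Oc$ is a summand of a multiple of $W$ in $\pi_0\Cc$, and $W$ is cofinal in $\Cc$.

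By Propositions \ref{telescope} and \ref{allsheaves}, we get $\tel_W\Cc\simeq\KK(X)$. Restricting to the components of defect zero gives $\tel_W\Cc_\mu\simeq\KK(X)_\mu$. We claim that for every finite CW complex $Z$, the map
\begin{equation}\label{bijection}
\varinjlim\,[Z,\M]\longrightarrow\varinjlim\,[Z,\Cc_\mu]=[Z,\KK(X)_\mu]
\end{equation}
is a bijection, where the limits are taken under addition of $w$.

For surjectivity, let $f\in[Z,\Cc_\mu]$. By Lemma \ref{approx}(a), it comes from a family $\E$ over an affine scheme. Let $V$ and $\G$ be given by Proposition \ref{deform} with $j\geq j_0$, and let $v\in\pi_0\M$ be the class of $V$. Moving $t$ from $0$ to $1$ shows that $f+v$ is the image of some $f'\in[Z,\M]$. By Proposition \ref{absorb}, we have $v+y=kw$ for some $y\in\pi_0\M$. Then $f+kw$ is the image of $f'+y$.

For injectivity, it suffices to consider $f_0,f_1\in[Z,\M]$ with the same image in $[Z,\Cc_\mu]$. Lemma \ref{approx}(b) gives a family over an affine scheme $S$ and representatives $h_0,h_1:Z\to S^{ss}(\CC)$ which are homotopic in $S(\CC)$. Apply Proposition \ref{deform} to this family, again with $j\geq j_0$. The resulting family $\G$ is semistable over the open set
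\[ (S^{ss}\times\A^1)\cup(S\times\Gm). \]
Within this open set there are homotopies
\[ (h_0,0)\simeq(h_0,1)\simeq(h_1,1)\simeq(h_1,0). \]
Hence $f_0+v=f_1+v$ in $[Z,\M]$. Adding $y$ as before, we get $f_0+kw=f_1+kw$. This proves the claim.

When $Z$ is a point, \eqref{bijection} shows that $\pi_0\M$ becomes a group once $w$ is inverted. This says that $W$ is cofinal in $\M$, so $\tel_W\M\simeq\M^{\gp}$ by Proposition \ref{telescope}. Thus $\M^{\gp}\to\KK(X)_\mu$ is a map of group-like $H$-spaces which is bijective on $[Z,-]$ for all finite $Z$. For such a space $P$ and $i\geq1$ we have $[S^i,P]=\pi_0P\times\pi_iP$. The map is therefore an isomorphism on all homotopy groups.
\end{proof}

\section{The stable Betti numbers}\label{sec6}

Theorem \ref{thmmain} treats all Chern characters of slope $\mu$ together. In this section we pass to a single ray, compute the homology of the limit, and bound the stage at which this homology appears. We close with some examples.

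\begin{thm}\label{thmray}
Let $\gamma\in\Lambda_\mu$ have positive rank. The following are equivalent.
\begin{enumerate}
\item[(a)] The class $\gamma$ is interior.
\item[(b)] There is a sheaf $W_\gamma$, cofinal in $\M$, whose Chern character is a positive multiple of $\gamma$.
\end{enumerate}
Interior classes exist for every slope. For any $W_\gamma$ as in \textup{(b)}, the space $\M_\infty(W_\gamma)$ is homotopy equivalent to the union of the components of $\KK(X)$ with zero Chern character.
\end{thm}

\begin{proof}
Let $W$ be the bundle \eqref{defW}. If $\gamma$ is interior, then $\gamma-\epsilon\ch W\in\sigma_\mu$ for some rational $\epsilon>0$. Clearing denominators, we get $d\gamma=\ch(E\oplus W^{\oplus l})$ for some $E$ in $\M$ and some $d,l\geq1$. The sheaf $W_\gamma=E\oplus W^{\oplus l}$ is cofinal because $W$ is.

Conversely, let $W_\gamma$ be as in (b). Proposition \ref{telescope} and Theorem \ref{thmmain} give
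\[ \tel_{W_\gamma}\M\simeq\KK(X)_\mu . \]
On the $k$th copy of $\M$, this map sends $E$ to $[E]-k[W_\gamma]$. The components with zero Chern character on the left thus form $\M_\infty(W_\gamma)$, which proves the last assertion. Moreover, $\Lambda_\mu$ has a basis consisting of Chern characters of components of $\KK(X)_\mu$. For each basis vector $\lambda$, the equivalence shows that both classes $k\ch W_\gamma\pm\lambda$ lie in $\sigma_\mu$ when $k\gg0$. By convexity, $\gamma$ is interior. In particular, $\ch W$ is interior.
\end{proof}

\begin{rem}
Let $X$ be a surface. For any rank $r\geq2$ and any $c_1$, stable bundles exist once the discriminant $\Delta$ is large \cite[Chapter 5]{hl}. By convexity and the Bogomolov inequality, the interior of the rank one slice of $\sigma_\mu$ is the region where $\ch_2$ lies strictly below a finite concave function of $c_1$. This gives the description of interior classes stated in the introduction.

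The theorem does not extend to the boundary of the cone. On $\PP^2$, the only semistable sheaf with the Chern character of $\Oc^k$ is $\Oc^k$. So $\M_\infty(\Oc)\simeq BU$, whereas the limit at an interior class is $BU^3$.
\end{rem}

From now on, we fix an interior class $\gamma$ and a sheaf $W_\gamma$ as in Theorem \ref{thmray}. Let $\M_k$ be the connected component of $\M$ containing $W_\gamma^{\oplus k}$. The homotopy colimit $\M_\infty^\circ$ of the $\M_k$ is a component of $\M_\infty(W_\gamma)$, and all components are homotopy equivalent to it. Let $\Map_0(X,BU)$ be the space of null-homotopic continuous maps. Forgetting the holomorphic structure of $[E]-k[W_\gamma]$ gives a map
\begin{equation}\label{ajmap}
\M_\infty^\circ\longrightarrow\Map_0(X,BU).
\end{equation}

\begin{thm}\label{thmbetti}
For every $X$, the homology $\varinjlim H_*(\M_k,\Q)$ is the free graded-commutative algebra whose generators in degree $i\geq1$ are $\bigoplus_s\mathrm L^s\mathrm H^{2s-i}(X)\otimes\Q$.

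The map \eqref{ajmap} is a homotopy equivalence if and only if $K_i^{\mathrm{sst}}(X)\to K^{-i}_{\mathrm{top}}(X)$ is an isomorphism for all $i\geq1$. This holds for the varieties in Theorem \ref{known}\textup{(b)}. When it holds, the stable Betti numbers are the numbers $\beta_i$ of \eqref{series}, and there is a constant $C$, depending only on $X$, $H$ and $W_\gamma$, with the following property. If $k\geq Ci$, then $b_i(\M_k)\geq\beta_i$, and the map $H_i(\M_k,\Q)\to H_i(\M_l,\Q)$ has rank exactly $\beta_i$ for all $l\gg k$.
\end{thm}

\begin{proof}
By Theorem \ref{thmray}, $\M_\infty^\circ$ is the identity component of the infinite loop space $\KK(X)$. By the Milnor--Moore theorem, its rational homology is free graded-commutative on its rational homotopy groups. The first assertion now follows from Theorem \ref{known}(a). On $\pi_i$, the map \eqref{ajmap} is the comparison map $K_i^{\mathrm{sst}}(X)\to K^{-i}_{\mathrm{top}}(X)$, which gives the second assertion.

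Assume that \eqref{ajmap} is an equivalence. The Chern character identifies $\pi_i(\M_\infty^\circ)\otimes\Q$ with $H^{\mathrm{ev}}(X,\Q)$ for even $i$, and with $H^{\mathrm{odd}}(X,\Q)$ for odd $i$. This gives \eqref{series}. Let $\mathbb E$ be the universal $K$-class on $X\times\Map_0(X,BU)$. For $a\in H^*(X,\Q)$ of the same parity as $i$, let $p_i(a)$ be the degree $i$ part of $\int_Xa\cdot\ch(\mathbb E)$. The classes $p_i(a)$ are primitive, and they form the dual space of the indecomposables of $H_i(\M_\infty^\circ,\Q)$.

For $d=1,2$, choose maps $f:S^d\to\M_\infty^\circ$ forming a basis of $\pi_d\otimes\Q$. There are finitely many, so up to homotopy they all factor through one $\M_C$. Tensoring a family with a line bundle from its base is an action of $B\Gm$ on $\M_C$. Each $f$ therefore extends to a map
\[ \hat f:\CC\PP^\infty\times S^d\longrightarrow\M_C . \]
This operation multiplies the Chern character of the family by $e^z$, where $z$ generates $H^2(\CC\PP^\infty)$. Consequently, for $i=2m+d$,
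\[ \big\langle\, p_i(a),\ \hat f_*([\CC\PP^m]\times[S^d])\,\big\rangle=\frac1{m!}\,\big\langle\, p_d(a),\ f_*[S^d]\,\big\rangle . \]
If $a\neq0$, the right hand side is nonzero for some $f$. Hence the classes $\hat f_*([\CC\PP^m]\times[S^d])$ span the indecomposables in every positive degree, and they generate $H_*(\M_\infty^\circ,\Q)$ as an algebra.

The product is induced by direct sum, and a monomial of degree $i$ has at most $i$ factors. So $H_i(\M_k,\Q)\to H_i(\M_\infty^\circ,\Q)$ is surjective for $k\geq Ci$. Its kernel is finite-dimensional because $\M_k$ is of finite type, and therefore maps to zero in $H_i(\M_l,\Q)$ for $l\gg k$.
\end{proof}

We now turn to examples. For projective space the limit can be described with integer coefficients.

\begin{propn}
If $X=\PP^n$, then $\M_\infty(W_\gamma)\simeq BU^{n+1}$. Its integral cohomology is a polynomial ring with $n+1$ generators in each positive even degree. Moreover, if $E$ and $E'$ are semistable of slope $\mu$ with the same Chern character, then $E\oplus W_\gamma^{\oplus k}$ and $E'\oplus W_\gamma^{\oplus k}$ lie in the same connected component of $\M$ for $k\gg0$.
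\end{propn}

\begin{proof}
The projective bundle theorem \cite{qui} gives $K(\PP^n\times S)\simeq K(S)^{n+1}$, naturally in $S$. Since $\KK(\operatorname{Spec}\CC)\simeq\Z\times BU$ \cite{fw01}, we get $\KK(\PP^n)\simeq(\Z\times BU)^{n+1}$. The Chern character distinguishes its components. The assertions now follow from Theorem \ref{thmray} and the equivalence $\tel_{W_\gamma}\M\simeq\KK(X)_\mu$.
\end{proof}

The stable Poincar\'e series of $\PP^n$ is thus $\prod_m(1-t^{2m})^{-n-1}$. For $n=2$, this is the product which appears in \cite{cw} and \cite{man} as the limit in fixed rank. With finite coefficients, the Atiyah--Jones prediction holds on every variety outside a bounded range of degrees.

\begin{propn}
For every $X$ and every $m\geq2$, the map \eqref{ajmap} is an isomorphism on $\pi_i(-;\Z/m)$ for all $i\geq\max(2,n-1)$.
\end{propn}

\begin{proof}
Combine Theorem \ref{thmray} with Theorem \ref{known}(c).
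\end{proof}

Our last example shows that, from dimension three on, the limit carries information that the topology of $X$ does not.

\begin{propn}\label{quintic}
If $X$ is a very general quintic threefold, then the number of connected components of $\M(k\ch W_\gamma)$ tends to infinity with $k$.
\end{propn}

\begin{proof}
Griffiths \cite{gri} showed that $X$ carries a homologically trivial one-cycle, no nonzero multiple of which is algebraically trivial. By Theorem \ref{known}(a), the space $\KK(X)$ has infinitely many components with zero Chern character. By Theorem \ref{thmray}, any finite set of them is reached from $\M(k\ch W_\gamma)$ for all $k\gg0$.
\end{proof}

\end{document}
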